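\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\e}{\mathrm e}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathsf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\title{List-color functions and chromatic polynomials:\\ thresholds close to the maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the list-color function $P_\ell(G,k)$ of a graph $G$ with maximum degree $\Delta\ge3$ equals its chromatic polynomial $P(G,k)$ whenever $k\ge4.4\Delta$. For fixed $\eps>0$ and large $\Delta$, the condition $k\ge(1+1/\e+\eps)\Delta$ suffices, where $1+1/\e<1.368$, and $k\ge(1+\eps)\Delta$ suffices if $G$ is triangle-free. The previous bound, due to Zhang and Dong, was $23.41\Delta$. We also show that equality can fail with $k>\Delta-\sqrt{2\Delta}$, so the coefficient of $\Delta$ for general graphs cannot be less than $1$.
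\end{abstract}

\smallskip
\noindent\textbf{Keywords:} list-color function; chromatic polynomial; hard-core model; Kempe chain

\smallskip
\noindent\textbf{Mathematics Subject Classification: 05C15, 05C30, 05C31}

\section{Introduction}

All graphs in this paper are finite and simple. We write $[k]=\{1,\dots,k\}$, and $N_H(v)$ and $N_H[v]$ for the open and closed neighborhoods of $v$ in a graph $H$. The subscript is dropped when $H=G$.

A \emph{$k$-assignment} $L$ of a graph $G=(V,E)$ gives each vertex $v$ a set $L(v)$ of $k$ colors. An \emph{$L$-coloring} is a proper coloring in which every $v$ receives a color from $L(v)$. These notions go back to Vizing~\cite{Viz} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT}. Let $P(G,L)$ be the number of $L$-colorings. When all lists coincide, this number is the value $P(G,k)$ of the chromatic polynomial. Its least value over all $k$-assignments is the \emph{list-color function} $P_\ell(G,k)$ of Kostochka and Sidorenko~\cite{KS}, who asked when the obvious inequality $P_\ell(G,k)\le P(G,k)$ is tight. The first general answer was the following.

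\begin{theorem}[\cite{Don}]
Every graph $G$ satisfies $P_\ell(G,k)=P(G,k)$ for all large $k$.
\end{theorem}

Let $\tau(G)$ be the least positive integer from which this equality always holds. Thomassen~\cite{Tho} bounded $\tau(G)$ by $|V|^{10}+1$. Bounds linear in $|E|$ were then found by Wang, Qian and Yan~\cite{WQY} and by Dong and Zhang~\cite{DZ}. The best bound we know of in terms of the maximum degree is a recent one of Zhang and Dong. To state it, put
\[
\alpha(uv)=|L(u)\setminus L(v)|\quad(uv\in E),\qquad D(L)=\sum_{uv\in E}\alpha(uv).
\]

\begin{theorem}[\cite{ZD}]\label{thm:ZD}
If $G$ is connected with maximum degree $\Delta\ge3$ and $k\ge23.41\Delta$, then every $k$-assignment $L$ satisfies $P(G,L)\ge P(G,k)\exp(10^{-6}D(L)/k^2)$.
\end{theorem}

We improve Theorem~\ref{thm:ZD} in two ways. The first result covers every degree.

\begin{theorem}\label{main1}
Let $G$ have maximum degree $\Delta\ge3$, and let $L$ be a $k$-assignment of $G$ with $k\ge4.4\Delta$. Then
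\[
P(G,L)\ge P(G,k)\exp\left(\frac{D(L)}{100k^2}\right).
\]
In particular, $\tau(G)\le\lceil4.4\Delta\rceil$.
\end{theorem}

The second, which is our main result, lowers the coefficient much further for large degrees.

\begin{theorem}\label{main2}
For every $\eps>0$ there are $\Delta_0$ and $\gamma>0$ with the following property. Let $G$ have maximum degree $\Delta\ge\Delta_0$, and suppose that either
\begin{enumerate}
\item[(i)] $k\ge(1+1/\e+\eps)\Delta$, or
\item[(ii)] $G$ is triangle-free and $k\ge(1+\eps)\Delta$.
\end{enumerate}
Then every $k$-assignment $L$ of $G$ satisfies
\[
P(G,L)\ge P(G,k)\exp\left(\frac{\gamma D(L)}{k^2}\right).
\]
In particular, $P_\ell(G,k)=P(G,k)$.
\end{theorem}

In the other direction, Kaul et al.~\cite{Kaul} gave a lower bound of order $\sqrt\Delta$ for $\tau(K_{2,\Delta})$. The clique gadgets of~\cite{EHK,MR} give a linear lower bound for general graphs.

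\begin{proposition}\label{lower}
For every $\Delta\ge4$ there are a graph $G$ of maximum degree $\Delta$ and an integer $k>\Delta-\sqrt{2\Delta}$ such that $P_\ell(G,k)=0<P(G,k)$.
\end{proposition}

Thus the largest value of $\tau(G)$ over graphs of maximum degree $\Delta$ lies between $(1-o(1))\Delta$ and $(1+1/\e+o(1))\Delta$. The statement one would most like is that $\tau(G)\le\Delta+1$ for every graph. We neither prove nor refute it. The term $1/\e$ arises because our proof needs decay of correlations for random independent sets, which we have only for activities below $\e/\Delta$.

Neither proof uses the polymer expansion of~\cite{ZD}. For Theorem~\ref{main1}, we merge two colors at a time and control the effect with Kempe chains. For Theorem~\ref{main2}, we keep from~\cite{ZD} the idea of interpolating linearly between $L$ and a constant assignment. We also use the observation of Yang~\cite{Yang} that one color class of a random coloring follows a hard-core model once its vertices have been given substitute colors. Yang used this to prove rapid mixing of the Glauber dynamics for $k\ge(1+1/\e+\eps)\Delta$. Our main device is a weighted count of colorings that hardly changes when a single coloring constraint is added or removed.

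Section~\ref{sec2} contains the tools needed for Theorem~\ref{main2}. Theorem~\ref{main1}, Theorem~\ref{main2} and Proposition~\ref{lower} are proved in Sections~\ref{sec3}, \ref{sec4} and~\ref{sec5}, respectively. Sections~\ref{sec3} and~\ref{sec5} can be read on their own.

\section{Preliminary results}\label{sec2}

In this section and in Section~\ref{sec4}, $\eps\in(0,1)$ is fixed, the maximum degree $\Delta$ of $G=(V,E)$ is large in terms of $\eps$, and $L$ is a $k$-assignment with
\[
(1+\eps)\Delta\le k\le4.4\Delta.
\]
We fix a linear order on $V$ and put $V_c=\{v:c\in L(v)\}$. The letter $C$ denotes constants, at least $2$, that depend only on $\eps$ and may change between occurrences. Constants implicit in $O(\cdot)$ also depend only on $\eps$. Throughout, $d$ is an arbitrary positive integer. Set
\[
\lambda_*=\frac{\e}{(1+\eps)\Delta},\qquad
\kappa=\sqrt{\Delta\lambda_*/\e}<1,\qquad
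\Lambda=[1/k,\lambda_*]^V .
\]
For a function $\delta$ on $V$, let $\A\delta(v)=\frac1\Delta\sum_{w\in N(v)}\delta(w)$, and let $\A_d=\sum_{j=0}^d\A^j$.

Let $H$ be a subgraph of $G$. The \emph{hard-core model} on $H$ with \emph{activities} $\lambda=(\lambda_v)$ picks an independent set $X$ of $H$ with probability proportional to $\prod_{v\in X}\lambda_v$. Write $f_H=f_H(\lambda)$ for the logarithm of the normalizing sum, and
\[
\rho_v(H)=\Pr(v\in X)=\frac{\partial f_H}{\partial\log\lambda_v}.
\]
Let $\lambda\in\Lambda$. Conditionally on the status of all other vertices, a vertex lies in $X$ with probability at most $\lambda_*/(1+\lambda_*)$. Hence
\begin{equation}\label{empty}
\Pr(X\cap S=\emptyset)\ge(1+\lambda_*)^{-|S|}\qquad\text{for every }S\subseteq V.
\end{equation}

Our first lemma is the source of the gain in Theorem~\ref{main2}. With $0$ on the right-hand side, it follows from Shearer's entropy inequality~\cite{CGFS}.

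\begin{lemma}\label{shearer}
There is $\gamma_0=\gamma_0(\eps)>0$ such that, for all $\lambda\in\Lambda$,
\[
\sum_c f_{G[V_c]}-kf_G\ge\gamma_0D(L)/k^2 .
\]
\end{lemma}

\begin{proof}
Identify $V$ with $[n]$, and let $X$ follow the hard-core model on $G$. Put
\[
r_v=\Pr(v\in X\mid X\cap[v-1]),\qquad h_v=\E\,[\mathsf H(r_v)+r_v\log\lambda_v],
\]
where $\mathsf H(r)=-r\log r-(1-r)\log(1-r)$. Fix $W\subseteq V$. Let $W_v$ consist of the vertices $w\ge v$ of $W$ with no neighbor in $X\cap[v-1]$, and let $U_v=f_{G[W_v]}$. Then $U_1=f_{G[W]}$ and $U_{n+1}=0$.

Condition on $X\cap[v-1]$. If this set contains a neighbor of $v$, then $r_v=0$ and $U_{v+1}=U_v$. Otherwise, let $U^1$ and $U^0$ be the values of $U_{v+1}$ when $v\in X$ and $v\notin X$, respectively. If $v\in W$, concavity of the logarithm gives
\[
U_v=\log\bigl(\e^{U^0}+\lambda_v\e^{U^1}\bigr)\ge\mathsf H(r_v)+r_v\log\lambda_v+(1-r_v)U^0+r_vU^1,
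\]
with equality when $W=V$. So $\E(U_v-U_{v+1})\ge h_v$ for $v\in W$, and $f_G=\sum_vh_v$.

If $v\notin W$, then $U_v=U^0$. By (\ref{empty}), adding a vertex to an induced subgraph raises $f$ by at least $\log(1+k^{-1}(1+\lambda_*)^{-\Delta})\ge1/(Ck)$. Therefore
\[
U_v-U_{v+1}\ge\one[v\in X]\,|N(v)\cap W_v|/(Ck).
\]
For $w\in N(v)\cap W$ with $w>v$, (\ref{empty}) also gives
\[
\Pr(v\in X,\ w\in W_v)\ge\lambda_v\Pr\bigl(X\cap(N[v]\cup N(w))=\emptyset\bigr)\ge1/(Ck).
\]
Summing over $v$, we obtain
\[
f_{G[W]}\ge\sum_{v\in W}h_v+\frac1{Ck^2}\,\bigl|\{vw\in E:v<w,\ v\notin W,\ w\in W\}\bigr|.
\]
Now sum over $W=V_c$. Each vertex is counted $k$ times, and each edge $vw$ is counted $\alpha(vw)$ times.
\end{proof}

Next we recall Weitz's recursion~\cite{Wei}, in a form valid for any random independent set $X$ of $H$ with $\Pr(X=\emptyset)>0$. For $S\subseteq V(H)$, let $q(S)=\Pr(X\cap S=\emptyset)$. For a pair $z=(w,S)$ with $w\in V(H)\setminus S$, let
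\[
a(z)=\frac{\Pr(w\in X,\ X\cap S=\emptyset)}{q(S\cup N_H[w])},\qquad
y(z)=\log\frac{q(S)}{q(S\cup\{w\})}.
\]
In the hard-core model, $a(w,S)=\lambda_w$. If $w_1<\dots<w_m$ are the neighbors of $w$ in $H-S$, the \emph{children} of $z$ are the pairs $(w_i,S\cup\{w,w_1,\dots,w_{i-1}\})$. Since $q(S)=q(S\cup\{w\})+a(z)q(S\cup N_H[w])$, telescoping gives
\begin{equation}\label{rec}
y(z)=\log\bigl(1+a(z)\e^{-x(z)}\bigr),\qquad x(z)=\sum_{z'\text{ child of }z}y(z').
\end{equation}
Starting from the root $(v,\emptyset)$, we get a tree $T(H,v)$ whose nodes at depth $j$ correspond to distinct walks of length $j$ from $v$. Moreover, $\Pr(v\in X)=1-\e^{-y(v,\emptyset)}$.

The following contraction estimate is standard. We use a square-root potential, as do Michelen and Perkins~\cite{MP}.

\begin{lemma}\label{contract}
Suppose that $0\le a(z)\le\lambda_*$ at all nodes of $T(H,v)$. Prescribe values $x(z)\in[0,C]$ at depth $d$, and compute upwards by (\ref{rec}). Then changing the prescribed values changes $y$ at the root by $O(\kappa^d/k)$.
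\end{lemma}

\begin{proof}
Let $R(z)$ be the sum of the absolute values of the partial derivatives of $x(z)$ with respect to the prescribed values. Thus $R=1$ at depth $d$. At smaller depths, $x(z)\le\Delta\lambda_*\le\e$ and $R(z)\le\sum_{z'}p(z')R(z')$, where
\[
p(z')=\left|\frac{\partial y(z')}{\partial x(z')}\right|\le\min\bigl\{y(z'),\ \lambda_*\e^{-x(z')}\bigr\}.
\]
At depth $d-1$, this gives $R(z)\le x(z)\le\sqrt{\e x(z)}$. By the Cauchy--Schwarz inequality and $x\e^{-x}\le1/\e$,
\[
\sum_{z'}p(z')\sqrt{x(z')}\le\Bigl(\sum_{z'}p(z')\Bigr)^{1/2}\Bigl(\sum_{z'}p(z')x(z')\Bigr)^{1/2}\le\kappa\sqrt{x(z)}.
\]
By induction, $R(z)\le\kappa^{j-1}\sqrt{\e x(z)}$ at depth $d-j$ for $1\le j\le d$. Since $p\le\lambda_*$ at the root, the lemma follows.
\end{proof}

\begin{lemma}\label{stable}
Let $\lambda\in\Lambda$ and $\delta:V\to[0,\infty)$. Let $X$ be a random independent set of $H$ with $\Pr(X=\emptyset)>0$, such that $a(w,S)\le C/k$ and $|a(w,S)-\lambda_w|\le\delta(w)/k$ for all pairs $(w,S)$. Then, for $v\in V(H)$,
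\[
k\,\bigl|\Pr(v\in X)-\rho_v(H)\bigr|\le C\kappa^d+C^d\A_d\delta(v).
\]
\end{lemma}

\begin{proof}
All values $x(z)$ for $X$ lie in $[0,C]$. Keep those at depth $d$, replace each $a(w,S)$ by $\lambda_w$, and let $y'$ be the values then computed by (\ref{rec}). For $z=(w,S)$,
\[
|y(z)-y'(z)|\le\delta(w)/k+\lambda_*\sum_{z'\text{ child of }z}|y(z')-y'(z')|,
\]
where the sum is omitted at depth $d$. As $\Delta\lambda_*\le\e$, the difference at the root is at most $\e^d\A_d\delta(v)/k$. The hard-core model satisfies the same recursion as $y'$, with other values at depth $d$. Lemma~\ref{contract} completes the proof.
\end{proof}

\begin{lemma}\label{local}
Let $\delta_H(w)=(\deg_Gw-\deg_Hw)/k$ for $w\in V(H)$, and $\delta_H(w)=0$ otherwise. For $\lambda\in\Lambda$ and $v\in V(H)$,
\[
k\,|\rho_v(G)-\rho_v(H)|\le C\kappa^d+C^d\A_d\delta_H(v).
\]
\end{lemma}

\begin{proof}
Let $Y$ follow the hard-core model on $G$, and apply Lemma~\ref{stable} to $X=Y\cap V(H)$. Here
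\[
a(w,S)=\lambda_w\Pr\bigl(Y\cap N(w)=\emptyset\bigm|Y\cap(S\cup N_H[w])=\emptyset\bigr),
\]
which lies between $\lambda_w(1-\lambda_*k\delta_H(w))$ and $\lambda_w$.
\end{proof}

We shall split the colors into random groups. The next lemma says that these groups are representative for all activities simultaneously.

\begin{lemma}\label{sample}
Give the colors $c$ of $L$ independent uniform labels $g(c)\in[J]$. For every $v\in V$,
\[
\E\max_{i\in[J]}\max_{\lambda\in\Lambda}\Bigl|\sum_{c\in L(v)}\Bigl(\one[g(c)\le i]-\frac iJ\Bigr)\rho_v(G[V_c])\Bigr|\le C\kappa^d+C^dJk^{-1/2}.
\]
\end{lemma}

\begin{proof}
We use the contraction principle \cite[Theorem~4.12]{LT}. It states that if the $\xi_c$ are independent uniform signs, the functions $\varphi_c$ are $b$-Lipschitz with $\varphi_c(0)=0$, and $\mathcal U$ is a bounded set of real vectors, then
\[
\E\sup_{u\in\mathcal U}\Bigl|\sum_c\xi_c\varphi_c(u_c)\Bigr|\le2b\,\E\sup_{u\in\mathcal U}\Bigl|\sum_c\xi_cu_c\Bigr|.
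\]
Let $y_c$ be computed on $T(G,v)$ with $a(w,S)=\lambda_w\one[w\in V_c]$ and with $x=0$ at depth $d$. By Lemma~\ref{contract}, replacing $\rho_v(G[V_c])$ by $y_c(v,\emptyset)$ changes the sum in the lemma by $O(\kappa^d+1/k)$, whatever $i$, $\lambda$ and the labels are. Put
\[
R(z)=\E\max_{\lambda\in\Lambda}\Bigl|\sum_{c\in L(v)}\xi_cy_c(z)\Bigr|.
\]
Symmetrization, followed by contraction with $\varphi_c(u)=\one[g(c)\le i]u$, shows that the expected maximum of the absolute value of the modified sum is at most $4R(v,\emptyset)$ for each fixed $i$. It therefore suffices to prove $R(v,\emptyset)\le C^dk^{-1/2}$.

The function $\varphi(u)=\log(1+\lambda_*\e^{-|u|})$ is $\lambda_*$-Lipschitz, and $\varphi(0)\le\lambda_*$. For $z=(w,S)$,
\[
y_c(z)=\one[w\in V_c]\,\varphi\Bigl(\log\frac{\lambda_*}{\lambda_w}+\sum_{z'}y_c(z')\Bigr),
\]
where the sum is over the children of $z$ and is omitted at depth $d$. Since $0\le\log(\lambda_*/\lambda_w)\le C$, contraction gives
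\[
R(z)\le\lambda_*\sqrt k+2\lambda_*\Bigl(C\sqrt k+\sum_{z'}R(z')\Bigr).
\]
The required bound follows by induction, as $\Delta\lambda_*\le\e$.
\end{proof}

The last tool matches old colors to new ones in nearly the same way at vertices with similar lists. Results of this kind are known in the study of memoryless assignment and history-independent hashing; see~\cite{BKPTW,Kus}. We include a proof of the version we need. Write $\|Y\|_2=(\E Y^2)^{1/2}$.

\begin{lemma}\label{match}
Let $R,S$ be finite sets. For each $v\in V$, let $R(v)\subseteq R$ and $S(v)\subseteq S$ satisfy $|R(v)|=|S(v)|\le k$. There are random perfect matchings $\phi_v\subseteq R(v)\times S(v)$ such that, for all $u,v$,
\[
\bigl\|\,|\phi_u\triangle\phi_v|\,\bigr\|_2\le C\log k\,\bigl(|R(u)\triangle R(v)|+|S(u)\triangle S(v)|\bigr).
\]
\end{lemma}

\begin{proof}
Scan $R\times S$ in one uniformly random order, and build every $\phi_v$ greedily. Fix $u,v$, and let $s=|R(u)\triangle R(v)|+|S(u)\triangle S(v)|$. At any moment, let $R_u,S_u$ be the sets still unmatched at $u$, both of size $m_u$, and define $R_v,S_v,m_v$ likewise. The next pair taken at $u$ or $v$ is uniform in $(R_u\times S_u)\cup(R_v\times S_v)$.

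If this pair lies in both products, both vertices take it, and the two symmetric differences do not change. If it lies in only one, then one of $R_u\triangle R_v$ and $S_u\triangle S_v$ shrinks by one element and the other grows by at most one. Thus their total size never exceeds $s$, and at most $s\max\{m_u,m_v\}$ pairs lie in exactly one product. The conditional probability that the next pair belongs to $\phi_u\triangle\phi_v$ is therefore at most $2s/(m_u+m_v)$.

The integer $m_u+m_v\le2k$ decreases at every step. Hence $\E|\phi_u\triangle\phi_v|^2\le\mu+\mu^2$ with $\mu=\sum_{n\le2k}2s/n$. Either $\mu=0$ or $\mu\ge1$, so the result follows.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{sec3}

In this section $\Delta\ge3$, $k\ge4.4\Delta$ and $s=k-\Delta-1$. As before, $V_c=\{v:c\in L(v)\}$. For an ordered pair $(a,b)$ of distinct colors of $L$, let
\[
U_a=V_a\setminus V_b,\qquad U_b=V_b\setminus V_a,
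\]
and let $m_{ab}$ be the number of edges between $U_a$ and $U_b$. Obtain $L_{ab}$ from $L$ by replacing $b$ with $a$ in the lists of all vertices of $U_b$. This lowers $\alpha$ by one on those $m_{ab}$ edges and leaves it unchanged elsewhere, so
\begin{equation}\label{Ddrop}
D(L_{ab})=D(L)-m_{ab}.
\end{equation}
Let $\mathcal Q_{ab}$ be the set of paths of even length from $U_a$ to $U_b$ whose internal vertices all lie in $V_a\cap V_b$.

\begin{lemma}\label{shift}
For every such pair $(a,b)$,
\[
P(G,L_{ab})\le P(G,L)\exp\Bigl(-\frac{0.555\,m_{ab}}{k^2}+\sum_{Q\in\mathcal Q_{ab}}s^{-|V(Q)|}\Bigr).
\]
\end{lemma}

\begin{proof}
Call an $L_{ab}$-coloring \emph{good} if no path of $\mathcal Q_{ab}$ has all its colors in $\{a,b\}$. Impose these conditions one path at a time. If a coloring satisfies the earlier conditions but fails at $Q$, then $Q$ is colored $a,b,\dots,b,a$. Recolor $Q$ from one end to the other, avoiding $a$ and $b$. An end has at least $k-1-\Delta=s$ choices. An internal vertex has at least $k-2-(\Delta-1)=s$ choices, because its successor is still colored $a$ or $b$. The resulting colorings satisfy all conditions up to and including $Q$, and each determines the original coloring. So the number $P_0$ of good colorings satisfies
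\begin{equation}\label{good1}
P(G,L_{ab})\le P_0\prod_{Q\in\mathcal Q_{ab}}\bigl(1+s^{-|V(Q)|}\bigr).
\end{equation}

In a good coloring, no component of the subgraph colored by $a$ and $b$ meets both $U_a$ and $U_b$. Indeed, a shortest path between these sets in such a component would have both ends colored $a$, and would belong to $\mathcal Q_{ab}$. Interchange $a$ and $b$ on every component meeting $U_b$. This maps the good colorings injectively to $L$-colorings in which no edge between $U_a$ and $U_b$ is colored $(a,b)$.

List these $m_{ab}$ edges, and let $\Omega_j$ be the set of $L$-colorings in which none of the first $j$ is colored $(a,b)$. Let the $j$th edge be $uv$, with $u\in U_a$ and $v\in U_b$. Consider the following restrictions, of which there are at most $2(\Delta-1)$:
\begin{itemize}
\item each $w\in N(u)\setminus\{v\}$ avoids $b$ if $w\in U_b$, and avoids $a$ otherwise;
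\item each $w\in N(v)\setminus\{u\}$ avoids $a$ if $w\in U_a$, and avoids $b$ otherwise.
\end{itemize}
Any vertex can be properly recolored outside $\{a,b\}$ in at least $s-1$ ways. Doing so preserves membership in $\Omega_{j-1}$ and violates no restriction. Imposing the restrictions one at a time therefore retains a proportion at least
\[
\Bigl(\frac{s-1}{s}\Bigr)^{2(\Delta-1)}\ge\exp\Bigl(-\frac{2(\Delta-1)}{s-1}\Bigr)\ge\e^{-2/3.4}>0.555
\]
of $\Omega_{j-1}$. In a retained coloring, recoloring $u,v$ with $a,b$ gives a member of $\Omega_{j-1}\setminus\Omega_j$, and this map is at most $k^2$-to-one. Hence $|\Omega_j|\le(1-0.555/k^2)|\Omega_{j-1}|$. It follows that $P_0\le P(G,L)\exp(-0.555m_{ab}/k^2)$, and (\ref{good1}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
We use induction on $D(L)$. If $D(L)=0$, the lists are constant on each component, and $P(G,L)=P(G,k)$. Suppose that $D(L)>0$. Summing over ordered pairs gives
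\[
\sum_{(a,b)}m_{ab}=2\sum_{uv\in E}\alpha(uv)^2>0.
\]
A directed path $v_0\dots v_\ell$ can belong to $\mathcal Q_{ab}$ only if $b\in L(v_1)\setminus L(v_0)$ and $a\in L(v_{\ell-1})\setminus L(v_\ell)$. The number of such pairs $(a,b)$ is at most
\[
\alpha(v_0v_1)\alpha(v_{\ell-1}v_\ell)\le\tfrac12\bigl(\alpha(v_0v_1)^2+\alpha(v_{\ell-1}v_\ell)^2\bigr).
\]
A directed edge begins at most $(\Delta-1)^{\ell-1}$ paths of length $\ell$, and ends at most as many. With $x=(\Delta-1)/s\le1/3.4$, we obtain
\[
\sum_{(a,b)}\sum_{Q\in\mathcal Q_{ab}}s^{-|V(Q)|}
\le2\sum_{uv\in E}\alpha(uv)^2\sum_{\ell=2,4,\dots}\frac{(\Delta-1)^{\ell-1}}{s^{\ell+1}}
=\frac{x}{s^2(1-x^2)}\sum_{(a,b)}m_{ab}.
\]
Since $k^2/s^3$ decreases in $k$ and $1-1/\Delta\le(1-1/(3.4\Delta))^3$,
\[
\frac{k^2x}{s^2(1-x^2)}\le\frac{4.4^2\Delta^2(\Delta-1)}{(3.4\Delta-1)^3(1-3.4^{-2})}\le\frac{4.4^2}{3.4^3-3.4}<0.54.
\]
So some pair has $m_{ab}>0$ and $\sum_{Q\in\mathcal Q_{ab}}s^{-|V(Q)|}\le0.54m_{ab}/k^2$. For this pair, Lemma~\ref{shift} gives
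\[
P(G,L)\ge P(G,L_{ab})\exp\bigl(m_{ab}/(100k^2)\bigr).
\]
By (\ref{Ddrop}), the induction hypothesis for $L_{ab}$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{sec4}

We may assume that $\eps<1$ and, by Theorem~\ref{main1}, that $k\le4.4\Delta$. So the conventions of Section~\ref{sec2} apply. We also assume that (i) or (ii) of Theorem~\ref{main2} holds.

\subsection{A weighted count of colorings}

A \emph{system} $M$ is a finite family of subgraphs $G_c$ of $G$, indexed by colors, such that every vertex $v$ lies in exactly $k$ of them. Let $M(v)=\{c:v\in V(G_c)\}$. An \emph{$M$-coloring} $\sigma$ chooses $\sigma(v)\in M(v)$ for each $v$, so that every $\sigma^{-1}(c)$ is independent in $G_c$. We identify a $k$-assignment with the system of subgraphs induced by its colors; for $L$ this is $(G[V_c])_c$.

A color $c\in M(v)$ is \emph{available} at $v$ in $\sigma$ if no neighbor of $v$ in $G_c$ has color $c$. Let $n_v(\sigma)\in[k-\Delta,k]$ be the number of available colors, and define $\lambda(\sigma)\in\Lambda$ by
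\[
\lambda_v(\sigma)=\min\{1/n_v(\sigma),\lambda_*\}.
\]
For $0\le t\le1$, put
\[
\Theta_{M,t}=(1-t)\sum_cf_{G[V_c]}+tkf_G-\sum_cf_{G_c},\qquad
Z(M,t)=\sum_{\sigma}\exp\Theta_{M,t}(\lambda(\sigma)).
\]
The first sum in $\Theta_{M,t}$ is over the colors of $L$, the second is over those of $M$, and $\sigma$ ranges over all $M$-colorings.

We have $Z(L,0)=P(G,L)$, and $Z(M,1)=P(G,k)$ when $M$ is a constant assignment. By Lemma~\ref{shearer},
\begin{equation}\label{time}
\log Z(M,t')\le\log Z(M,t)-(t'-t)\gamma_0D(L)/k^2\qquad\text{for }t\le t'.
\end{equation}
Finally,
\begin{equation}\label{grad}
\frac{\partial\Theta_{M,t}}{\partial\log\lambda_v}=(1-t)\sum_{c\in L(v)}\rho_v(G[V_c])+tk\rho_v(G)-\sum_{c\in M(v)}\rho_v(G_c).
\end{equation}
Let $\eta_{M,t}(v)$ be the maximum absolute value of (\ref{grad}) over $\Lambda$. Always $\eta_{M,t}(v)\le k\lambda_*\le C$.

Deleting an edge from one $G_c$ changes the logarithm of the unweighted count by $O(k^{-2})$. The next proposition shows that the weights cancel the leading term when $\eta_{M,t}$ is small.

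\begin{proposition}\label{key}
Let $M'$ be obtained from a system $M$ by deleting an edge $uv$ from one subgraph $G_c$. Let $\eta$ be a function on $V$ with $\eta\ge\max\{\eta_{M,t},\eta_{M',t},k^{-1/2}\}$. Then
\[
k^2\bigl|\log Z(M,t)-\log Z(M',t)\bigr|\le C\kappa^d+C^d\bigl(\A_{d+2}\eta(u)+\A_{d+2}\eta(v)\bigr).
\]
\end{proposition}

\begin{proof}
Colorings, availability and $\lambda(\cdot)$ refer to $M'$ unless stated otherwise. Let $\sigma$ be a random coloring chosen with probability proportional to its weight $\exp\Theta_{M',t}(\lambda(\sigma))$. Put $H=G_c-uv$, $X=\sigma^{-1}(c)$ and $\bar\eta=\A_2\eta$.

Recoloring a vertex $w$ changes $n_z$ by at most one for $z\in N(w)$, and changes no other $n_z$. Therefore
\begin{equation}\label{single}
\text{recoloring $w$ multiplies the weight by a factor $1+O(\A\eta(w))$ lying in $[1/C,C]$.}
\end{equation}
In particular, $w\in X$ with probability $O(1/k)$, even when all other colors are given.

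\medskip\noindent\emph{Step 1: the cutoff $\lambda_*$ has little effect.} We claim that, for every $w$,
\begin{equation}\label{cut}
\E\bigl(1/\lambda_*-n_w(\sigma)\bigr)^+\le Ck\bar\eta(w).
\end{equation}
In case (i), the left side is zero because $k-\Delta\ge1/\lambda_*$.

In case (ii), we use a local uniformity argument in the spirit of~\cite{DF}. Condition on the colors outside $N(w)$. Since $N(w)$ is independent, this fixes the set $B_z$ of colors available at each $z\in N(w)$, and every choice from $\prod_zB_z$ gives a coloring. Let $\sigma^*$ be a uniform such choice. Reveal the neighbors one at a time. By (\ref{single}), $\sigma$ and $\sigma^*$ can be coupled so that they differ at $z$ with probability $O(\A\eta(z))$. Hence
\[
\E|n_w(\sigma)-n_w(\sigma^*)|\le C\Delta\A^2\eta(w).
\]
The AM--GM inequality and $|B_z|\ge\eps\Delta$ give
\[
\E n_w(\sigma^*)\ge\sum_{b\in M(w)}\prod_{z:\,b\in B_z}\Bigl(1-\frac1{|B_z|}\Bigr)
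\ge k\prod_{z}\Bigl(1-\frac1{|B_z|}\Bigr)^{|B_z|/k}\ge k\e^{-\Delta/k}-C\ge\frac1{\lambda_*}-C.
\]
Also, $n_w(\sigma^*)$ is a function of at most $\Delta$ independent variables, each of which changes it by at most one. Its variance is thus at most $\Delta$. As $\bar\eta\ge k^{-1/2}$, (\ref{cut}) follows.

\medskip\noindent\emph{Step 2: comparison with the hard-core model.} Let
\[
\pi(\lambda)=\rho_u(H)\,\rho_v(H-N_H[u])
\]
be the probability that the hard-core model on $H$ contains both $u$ and $v$. We claim that
\begin{equation}\label{pair}
k^2\bigl|\Pr(u,v\in X)-\E\pi(\lambda(\sigma))\bigr|\le C\kappa^d+C^d\bigl(\A_d\bar\eta(u)+\A_d\bar\eta(v)\bigr).
\end{equation}

We adapt the construction of~\cite{Yang}. Go through $X$ in increasing order, and give each vertex a uniformly random color other than $c$ among those currently available. Call the resulting coloring $\omega$. For an independent set $Y$ of $H$, let $\omega^Y$ be the coloring obtained from $\omega$ by giving color $c$ to all of $Y$. For $w\in Y$, let $b_w(Y)$ be the number of colors other than $c$ available at $w$ in $\omega^{\{z\in Y:z\ge w\}}$. Then
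\[
\Pr(X=Y\mid\omega)\ \propto\ \exp\Theta_{M',t}(\lambda(\omega^Y))\prod_{w\in Y}\frac1{b_w(Y)}.
\]
Suppose that $w\notin Y$ and that $Y'=Y\cup\{w\}$ is independent in $H$. All the numbers $b_z$ are at least $k-\Delta-1$, and
\[
b_w(Y')=n_w(\omega)+O(1+|Y\cap N(w)|).
\]
For $z\in Y$, the difference $b_z(Y')-b_z(Y)$ is $0$ or $1$, and it is $0$ unless $z\in N(w)$. Together with (\ref{single}), this shows that $r_w(Y)=\Pr(X=Y'\mid\omega)/\Pr(X=Y\mid\omega)$ satisfies
\begin{equation}\label{ratio}
r_w(Y)\le\frac Ck,\qquad
\Bigl|r_w(Y)-\frac1{n_w(\omega)}\Bigr|\le\frac Ck\Bigl(\A\eta(w)+\frac{1+|Y\cap N(w)|}{k}\Bigr).
\end{equation}

Condition on $\omega$. In the notation of (\ref{rec}),
\[
a(w,S)=\E\bigl[r_w(X)\bigm|\omega,\ X\cap(S\cup N_H[w])=\emptyset\bigr].
\]
By the first bound in (\ref{ratio}), $|X\cap N(w)|$ has mean $O(1)$ under this conditioning. So Lemma~\ref{stable} applies, with activities $\lambda(\omega)$ and with
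\[
\delta(w)=C\bar\eta(w)+k\bigl(1/n_w(\omega)-\lambda_*\bigr)^+.
\]
For the same reasons it applies to $X\setminus\{u\}$ in $H-N_H[u]$, conditionally on $\omega$ and $u\in X$. Multiplying the two estimates, in which all probabilities are $O(1/k)$, we get
\begin{equation}\label{pair2}
k^2\bigl|\Pr(u,v\in X\mid\omega)-\pi(\lambda(\omega))\bigr|\le C\kappa^d+C^d\bigl(\A_d\delta(u)+\A_d\delta(v)\bigr).
\end{equation}

Now $\E|n_w(\omega)-n_w(\sigma)|\le\E|X\cap N(w)|\le C$. With (\ref{cut}), this gives $\E\delta(w)\le C\bar\eta(w)$. It also shows that $\delta'(w)=k|\lambda_w(\sigma)-\lambda_w(\omega)|$ has mean $O(1/k)$. Apply Lemma~\ref{stable} to the hard-core models with activities $\lambda(\sigma)$ on $H$ and on $H-N_H[u]$. It bounds $k^2|\pi(\lambda(\sigma))-\pi(\lambda(\omega))|$ by the right side of (\ref{pair2}), with $\delta'$ in place of $\delta$. Taking expectations proves (\ref{pair}).

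\medskip\noindent\emph{Step 3: cancellation.} The $M$-colorings are exactly the $M'$-colorings with $\{u,v\}\not\subseteq X$. Since $f_{G_c}=f_H+\log(1-\pi)$, we have
\[
\Theta_{M,t}=\Theta_{M',t}-\log(1-\pi).
\]
For an $M$-coloring, the numbers $n_w$ computed in $M$ and in $M'$ agree unless $u$ or $v$ lies in $X$, an event of probability $O(1/k)$. In that event only $n_u$ or $n_v$ changes, and by at most one. This changes $\Theta_{M,t}$ by $O((\eta(u)+\eta(v))/k)$, and by $O(1/k)$ in any case. Both $\pi$ and $\Pr(u,v\in X)$ are $O(k^{-2})$, so
\begin{align*}
\frac{Z(M,t)}{Z(M',t)}
&=\E\,\frac{\one[\{u,v\}\not\subseteq X]}{1-\pi(\lambda(\sigma))}+O\Bigl(\frac{\eta(u)+\eta(v)}{k^2}\Bigr)\\
&=1-\Pr(u,v\in X)+\E\pi(\lambda(\sigma))+O\Bigl(\frac{\eta(u)+\eta(v)}{k^2}\Bigr).
\end{align*}
This ratio is $1+O(k^{-2})$. The proposition now follows from (\ref{pair}) and $\A_d\bar\eta\le3\A_{d+2}\eta$.
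\end{proof}

\subsection{From $L$ to a constant assignment}

We construct a random sequence of pairs $(M,t)$ that starts at $(L,0)$ and ends at a constant assignment with $t=1$.

Let $J=\lceil k^{1/4}\rceil$, and label the colors of $L$ as in Lemma~\ref{sample}. Let $m_i(v)$ be the number of colors of $L(v)$ with label $i$. Using new colors $(i,h)\in[J]\times[k]$, define $k$-assignments
\[
M_j(v)=\{c\in L(v):g(c)>j\}\cup\{(i,h):i\le j,\ h\le m_i(v)\}\qquad(0\le j\le J).
\]
Thus $M_0=L$. Let $M_{J+1}$ give every vertex the same $k$ further new colors.

For $1\le j\le J+1$, we pass from $M_{j-1}$ to $M_j$ by the following \emph{$j$th move}. Let $R(v)=M_{j-1}(v)\setminus M_j(v)$ and $S(v)=M_j(v)\setminus M_{j-1}(v)$. Choose matchings $\phi_v$ by Lemma~\ref{match}, and let $G_{ab}$ be the subgraph of $G$ induced by $\{v:(a,b)\in\phi_v\}$. The move has three parts.
\begin{enumerate}
\item For every outgoing color $a$, delete edges from $G_a$ one at a time until it is the disjoint union of the graphs $G_{ab}$.
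\item Replace the outgoing colors by the incoming ones, taking $G_b$ to be the disjoint union of the graphs $G_{ab}$. This only renames components. It preserves the colorings, the numbers $n_v$ and the function $\Theta$, and so it preserves $Z$.
\item For every incoming color $b$, add edges to $G_b$ one at a time until it is an induced subgraph of $G$. The result is $M_j$.
\end{enumerate}
For $j\le J$, we raise $t$ from $(j-1)/J$ to $j/J$ just before the $j$th move. The last move is made with $t=1$.

In the $j$th move, an edge $uv$ is deleted at most $\frac12|\phi_u\triangle\phi_v|$ times and added at most as often. Write $\ell_j(uv)=|\phi_u\triangle\phi_v|$ and $\ell(uv)=\sum_j\ell_j(uv)$. For $j\le J$, both $|R(u)\triangle R(v)|$ and $|S(u)\triangle S(v)|$ are at most the number of colors in $L(u)\triangle L(v)$ with label $j$. In the last move, these two sizes are $\sum_i|m_i(u)-m_i(v)|\le2\alpha(uv)$ and $0$. Given the labels, Lemma~\ref{match} and Minkowski's inequality therefore yield a bound that does not depend on them:
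\begin{equation}\label{length}
\|\ell(uv)\|_2\le C\alpha(uv)\log k.
\end{equation}

Define the random function
\[
\eta(v)=k^{-1/2}+\max\eta_{M,t}(v),
\]
where the maximum is over all pairs $(M,t)$ that occur during the moves.

\begin{lemma}\label{gentle}
There is $\beta=\beta(\eps)>0$ such that $\|\eta(v)\|_2\le Ck^{-\beta}$ for all $v\in V$.
\end{lemma}

\begin{proof}
Let $\zeta(w)=\sum_{i\in[J]}|m_i(w)-k/J|$. Each $m_i(w)$ is binomial with mean $k/J$, so $\E\zeta(w)\le\sqrt{Jk}$. Lemma~\ref{match} then gives $\E\ell_{J+1}(wz)\le C\sqrt{Jk}\log k$ for every edge $wz$.

Let $(M,t)$ occur in the $j$th move, and put $i=\min\{j,J\}$, so that $t=i/J$. The colors of $L$ with label greater than $i$ still have their original subgraphs. Call all other colors of $M$ \emph{processed}. There are $tk+O(\zeta(v))$ processed colors in $M(v)$. Hence (\ref{grad}) equals
\begin{equation}\label{split}
\sum_{c\in L(v)}\Bigl(\one[g(c)\le i]-\frac iJ\Bigr)\rho_v(G[V_c])
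+\sum_{\substack{c\in M(v)\\ \text{processed}}}\bigl(\rho_v(G)-\rho_v(G_c)\bigr)+O\Bigl(\frac{\zeta(v)}k\Bigr).
\end{equation}
By Lemma~\ref{sample}, the maximum absolute value of the first sum has mean at most $C\kappa^d+C^dk^{-1/4}$.

For the second sum, fix an edge $wz$ and count the processed colors $c\in M(w)$ with $wz\notin E(G_c)$. If $j\le J$, there are at most $m_j(w)+\sum_{h<j}|m_h(w)-m_h(z)|$ of them. In the last move, there are at most $\sum_h|m_h(w)-m_h(z)|+\ell_{J+1}(wz)$. At all times, then, their number is at most
\[
b(w,z)=k/J+2\zeta(w)+\zeta(z)+\ell_{J+1}(wz),
\]
and $\E b(w,z)\le Ck^{3/4}$. Put $\delta(w)=k^{-2}\sum_{z\in N(w)}b(w,z)$, so that $\E\delta(w)\le Ck^{-1/4}$. In the notation of Lemma~\ref{local}, we have $k^{-1}\sum_{c\text{ processed}}\delta_{G_c}\le\delta$. That lemma bounds the absolute value of the second sum in (\ref{split}) by $C\kappa^d+C^d\A_d\delta(v)$, uniformly in $M$, $t$ and $\lambda$.

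Altogether,
\[
\E\eta(v)\le C\kappa^d+C^dk^{-1/4}.
\]
Taking $d=\lceil\log k/(8\log C)\rceil$ gives $\E\eta(v)\le Ck^{-2\beta}$ for some $\beta=\beta(\eps)>0$. Since $\eta\le C$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
For an edge $uv$, let
\[
\mathcal E(uv)=C\kappa^d+C^d\bigl(\A_{d+2}\eta(u)+\A_{d+2}\eta(v)\bigr)
\]
be the bound in Proposition~\ref{key}. By Lemma~\ref{gentle} and Minkowski's inequality, $\|\mathcal E(uv)\|_2\le C\kappa^d+C^dk^{-\beta}$. Choosing $d=\lceil\beta\log k/(2\log C)\rceil$, we get
\[
\|\mathcal E(uv)\|_2\le Ck^{-\beta'}
\]
for some $\beta'=\beta'(\eps)>0$.

Follow the sequence from $(L,0)$ to $(M_{J+1},1)$. Apply (\ref{time}) at each increase of $t$, and Proposition~\ref{key} at each deletion or addition of an edge. For every outcome of the random choices, this gives
\[
\log P(G,k)\le\log P(G,L)-\frac{\gamma_0D(L)}{k^2}+\frac1{k^2}\sum_{uv\in E}\ell(uv)\,\mathcal E(uv).
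\]
By (\ref{length}) and the Cauchy--Schwarz inequality,
\[
\E\sum_{uv\in E}\ell(uv)\,\mathcal E(uv)\le Ck^{-\beta'}(\log k)\,D(L)\le\frac{\gamma_0}2D(L),
\]
once $\Delta$ is large enough in terms of $\eps$. The theorem follows, with $\gamma=\min\{\gamma_0/2,1/100\}$.
\end{proof}

\section{Proof of Proposition~\ref{lower}}\label{sec5}

Let $p=\lceil\sqrt{2\Delta}\rceil$ and $k=\Delta+1-p$. Then $k\ge2$ and $k>\Delta-\sqrt{2\Delta}$. The graph $F=K_{k,k^k}$ has a $k$-assignment $L$ with no $L$-coloring: give the small side pairwise disjoint lists, and give the large side all transversals of those lists.

Replace each vertex $v$ of $F$, of degree $m$, by a gadget. It consists of disjoint independent sets $S_1,\dots,S_m$ of size $p$, together with disjoint cliques $Q_1,\dots,Q_m,Q'_1,\dots,Q'_{m-1}$ of size $k-1$. Join $Q_i$ completely to $S_i$. Join each vertex of $Q'_i$ to one vertex of $S_i$ and one vertex of $S_{i+1}$. Attach the $i$th edge of $F$ at $v$ to a vertex of $S_i$.

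Apart from the edges to $Q_i$, the set $S_i$ receives at most $2k-1\le p^2$ edges. We distribute these so that each of its vertices receives at most $p$. All degrees are then at most $k-1+p=\Delta$. Add pendant vertices if necessary to obtain a graph $G$ of maximum degree exactly $\Delta$.

Suppose that a gadget is properly colored from a single set of $k$ colors. Then each $S_i$ is monochromatic, in the color missing from $Q_i$. Both $S_i$ and $S_{i+1}$ must have the color missing from $Q'_i$. So all the sets $S_i$ share one color. Conversely, any common color on these sets extends to the whole gadget.

A proper $k$-coloring of $F$ therefore yields one of $G$, and $P(G,k)>0$. Now give every vertex in the gadget of $v$ the list $L(v)$, and give the pendant vertices arbitrary lists of size $k$. A coloring of $G$ from these lists would yield an $L$-coloring of $F$. Hence $P_\ell(G,k)=0$. \qed

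\end{document}
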